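\documentclass[12pt,leqno]{article}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\cat}{\textnormal{CAT}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ind}{Ind}

\begin{document}

\title{\large\scshape K-Amenability from an Infinite Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The notion of $K$-amenability goes back to Cuntz's work on the $C^*$-algebras
of free groups \cite{Cuntz}. Julg and Valette \cite{JV} carried it over to
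locally compact groups, and established it for groups that act on trees with
amenable stabilizers. Their argument has two halves: a Fredholm operator from
the vertices of the tree to its edges, and a deformation that reduces this
operator to the trivial representation. A later treatment of the deformation
can be found in \cite{Julg}.

Our purpose is to give a short proof of the following higher-dimensional
result.

\begin{theorem*}
A second countable, locally compact group that acts properly on a locally
finite $\cat(0)$ cube complex is $K$-amenable.
\end{theorem*}

We know of two earlier arguments. The theorem is a consequence of the work of
Higson and Kasparov on groups with the Haagerup property \cite{HK}, which rests
on Bott periodicity in infinite dimensions. For complexes of bounded geometry,
Brodzki, Guentner and Higson \cite{BGH} found a geometric proof. They construct
a \emph{Julg-Valette complex} from the cubes and a \emph{Pytlik-Szwarc complex}
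from parallelism classes of pairs of cubes, and join the two by a family of
unbounded operators on a continuous field of Hilbert spaces.

We shall instead work on the infinite cube that has one coordinate for each
half-space of the given complex. There the coordinates can be flipped
independently of one another, and so the deformation is a product of commuting
$2\times 2$ matrices. The entire homotopy is given by two formulas,
\eqref{eq-F} and \eqref{eq-rho}, for bounded operators on a single Hilbert
space, and it is checked by comparing unit vectors. Parallelism, normal cube
paths, the Pytlik-Szwarc complex, asymptotics of inner products and unbounded
operators all drop out. The only geometric input is that edge-path distance
counts separating hyperplanes.

Because the estimates do not involve the dimension, a few more lines extend the
full theorem of Julg and Valette to cube complexes.

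\begin{theorem*}
A second countable, locally compact group that acts on an arbitrary $\cat(0)$
cube complex with open, amenable vertex stabilizers is $K$-amenable.
\end{theorem*}

Such a group need not have the Haagerup property, as the action of
$\mathbb{Z}^2\rtimes SL_2(\mathbb{Z})$ on a tree already shows.

Several of our ingredients are borrowed. The operator is what the construction
of \cite{BGH} gives, after normalization, when it is applied to an infinite
cube. The use of proper weights that are deformed to a constant also comes from
\cite{BGH}. Actions on infinite cubes, and the cocycle defined by half-spaces,
appear in \cite{NibloRoller}; see also \cite{Cornulier}. Scaling a cocycle to
zero is a device from \cite{JV,HK}, and rotating across a hyperplane is a
device from \cite{Pimsner,Valette,GH}. Our estimate for unit vectors is a
relative of one that Ozawa used for wreath products \cite[Section 15.3]{BO}.
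What we add is the observation that the homotopy becomes elementary on the
infinite cube, together with the dimension-free estimate that makes it possible
to work there.

The paper is arranged as follows. Section~\ref{sec-weights} contains the
estimate, Sections~\ref{sec-operators} and~\ref{sec-reps} define the operators
and the representations, and Section~\ref{sec-K} completes the proof of the
first theorem. The last two sections are supplements on which that proof does
not depend. In Section~\ref{sec-amenable} we shall prove the second theorem. In
Section~\ref{sec-JV} we shall use the same estimate to recover the homotopy
theorem of \cite{BGH} for the Julg-Valette complex itself.


\section{Half-Spaces and Weights}
\label{sec-weights}

Let $G$ be a second countable, locally compact Hausdorff group that acts
continuously by automorphisms on a $\cat(0)$ cube complex $X$, so that vertex
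stabilizers are open. Until Section~\ref{sec-amenable} we shall assume that $X$
is locally finite, as is every complex of bounded geometry. Fix a vertex $P_0$
and denote its stabilizer by $G_0$.

Each hyperplane divides $X$ into two \emph{half-spaces}, and the edge-path
distance between two vertices is the number of hyperplanes that separate them
\cite[Theorems 4.10 and 4.13]{Sageev}. Let $I$ be the set of half-spaces. It is
countable, and $G$ acts on it with open stabilizers. For a vertex $P$ let
$\chi_P$ be the characteristic function of $\{\,h\in I: P\in h\,\}$, and put
\[
 b_g=\chi_{gP_0}-\chi_{P_0}\colon I\longrightarrow\{-1,0,1\}.
\]
Then
\begin{equation}
\label{eq-cocycle}
 b_{gg'}(h)=b_g(h)+b_{g'}(g^{-1}h)
 \qquad\text{and}\qquad
 |\supp b_g|=2\dist(P_0,gP_0).
\end{equation}

The \emph{weight} of a half-space $h$ bounded by the hyperplane $H$ is
$w(h)=1+\dist(P_0,H)$, with the distance measured along edges. Thus
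\begin{equation}
\label{eq-weight}
 w\ge 1,\qquad
 \{\,h: w(h)\le R\,\}\ \text{is finite for every $R$},
\end{equation}
and the quantity
\[
 C_g=\sup_{h\in I}\,\bigl|w(g^{-1}h)-w(h)\bigr|
\]
is finite, being at most $\dist(P_0,gP_0)$.

\begin{definition}
Let $\{e_h\}$ be the standard basis of $\ell^2(I)$. For a finite, nonempty set
$S\subseteq I$ and $t\in[0,1]$, put
\[
 v_t(S)=\sum_{h\in S}\bigl(1-t+t\,w(h)\bigr)e_h,\qquad
 \xi_t(S)=\frac{v_t(S)}{\|v_t(S)\|},\qquad
 m(S)=\Bigl(\frac1{|S|}\sum_{h\in S}w(h)^2\Bigr)^{1/2}.
\]
In addition put $\xi_t(\emptyset)=0$.
\end{definition}

\begin{lemma}
\label{lem-mean}
For every $R$ there are only finitely many $S$ with $m(S)\le R$.
\end{lemma}

\begin{proof}
Let $n$ be the number of $h\in I$ with $w(h)\le R$. If $m(S)\le R$, then
$\sum_{h\in S}(w(h)^2-R^2)\le 0$. The negative terms add up to at least
$-nR^2$, so no term exceeds $nR^2$. Hence $S$ is a subset of the finite set
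$\{\,h:w(h)^2\le (n+1)R^2\,\}$.
\end{proof}

\begin{lemma}
\label{lem-estimate}
Let $S\subseteq I$ be finite and nonempty, and let $t\in[0,1]$. Then
\begin{enumerate}
\item[\textup{(a)}]
$\|g\,\xi_t(g^{-1}S)-\xi_t(S)\|\le 2C_g/m(S)$ for all $g\in G$;
\item[\textup{(b)}]
$t\,\|\xi_t(S\cup\{h\})-\xi_t(S)\|\le 2w(h)/m(S)$ for all $h\in I\setminus S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For nonzero vectors $x$ and $y$ the triangle inequality gives
\[
 \Bigl\|\frac{x}{\|x\|}-\frac{y}{\|y\|}\Bigr\|\le \frac{2\|x-y\|}{\|x\|}.
\]
Take $x=v_t(S)$, and note that $t/\|x\|\le |S|^{-1/2}m(S)^{-1}$. For (a) take
$y=g\,v_t(g^{-1}S)$, so that $\|x-y\|\le t\,C_g|S|^{1/2}$. For (b) take
$y=v_t(S\cup\{h\})$, so that $\|x-y\|\le w(h)$.
\end{proof}


\section{The Fredholm Operators}
\label{sec-operators}

The Hilbert space exterior algebra $\Lambda\ell^2(I)$ has an orthonormal basis
$\{e_T\}$ indexed by the finite subsets $T\subseteq I$, where $e_T$ is the
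product, in some fixed order, of the $e_h$ with $h\in T$. We grade it by the
parity of $|T|$. For a real vector $\xi\in\ell^2(I)$, let $c(\xi)$ be exterior
multiplication by $\xi$ plus its adjoint. This operator is odd and
self-adjoint, it depends linearly on $\xi$, and $c(\xi)^2=\|\xi\|^2$. In
particular $\|c(\xi)-c(\eta)\|=\|\xi-\eta\|$.

\begin{definition}
For each finite set $S\subseteq I$ let $\HH_S=\Lambda\ell^2(S)$, and define
\begin{equation}
\label{eq-F}
 F_t=\bigoplus_S c\bigl(\xi_t(S)\bigr)
 \qquad\text{on}\qquad
 \HH=\bigoplus_S\HH_S .
\end{equation}
For $T\subseteq S$ we write $[S,T]$ for the basis vector $e_T$ of the summand
$\HH_S$. The action of $G$ on $I$ induces a unitary representation $\rho$ on
$\HH$, with $\rho(g)[S,T]=\pm[gS,gT]$. It is continuous because each basis
vector is fixed by an open subgroup.
\end{definition}

The operators $F_t$ are odd, self-adjoint and strongly continuous in $t$, and
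$1-F_t^2$ is the projection onto the line $\HH_\emptyset$.

\begin{example}
If the index set is a single point $h$, then $\HH$ is spanned by two
``vertices'' $[\emptyset,\emptyset]$ and $[\{h\},\emptyset]$ and one ``edge''
$[\{h\},\{h\}]$. The operator $F_t$ kills the first vertex and exchanges the
second with the edge, as in \cite{JV}. In general, the finite subsets of $I$
are the vertices of an infinite cube, and $[S,T]$ is the face whose vertices
lie between $S\setminus T$ and $S$.
\end{example}

By a \emph{compact family} we shall mean a norm-continuous function from
$[0,1]$ to the compact operators on a Hilbert space. Suppose that a family
$\{E_t\}$ is block diagonal for a fixed orthogonal decomposition into
finite-dimensional subspaces, and that each block is continuous in $t$. If the
norms of the blocks tend to zero, uniformly in $t$, then the family is compact,
since it is a uniform limit of finite sums of blocks.

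\begin{lemma}
\label{lem-G-commutator}
For every $g\in G$ the family $\rho(g)F_t\rho(g)^{-1}-F_t$ is compact. It is
zero if $C_g=0$.
\end{lemma}

\begin{proof}
The operator acts on $\HH_S$ as $c\bigl(g\,\xi_t(g^{-1}S)-\xi_t(S)\bigr)$. Now
apply Lemmas~\ref{lem-estimate}(a) and~\ref{lem-mean}.
\end{proof}


\section{The Representations}
\label{sec-reps}

We shall now twist $\rho$ by flipping coordinates of the cube.

\begin{definition}
For $h\in I$ define a self-adjoint unitary operator $\tau_h$ on $\HH$ by
\[
 \tau_h[S,T]=
 \begin{cases}
  [\,S\mathbin{\triangle}\{h\},\,T\,], & h\notin T,\\
  [S,T], & h\in T,
 \end{cases}
\]
where $\triangle$ is the symmetric difference. Join the identity to $\tau_h$ by
the norm-continuous path of unitaries
\[
 u_t(h)=\tfrac12(1+\tau_h)+\tfrac12e^{i\pi t}(1-\tau_h)\qquad(0\le t\le1),
\]
and put
\begin{equation}
\label{eq-rho}
 \rho_t(g)=\Bigl(\,\prod_{h\in I}u_t(h)^{b_g(h)}\Bigr)\rho(g).
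\end{equation}
\end{definition}

The operators $\tau_h$ preserve the grading and commute with one another, and
$\rho(g)\tau_h\rho(g)^{-1}=\tau_{gh}$. So by \eqref{eq-cocycle} the product in
\eqref{eq-rho} is finite and $\rho_t$ is a unitary representation of $G$. It
agrees with $\rho$ on the open subgroup $G_0$, and $\rho_0=\rho$.

\begin{lemma}
\label{lem-flip-commutator}
For every $h\in I$ the family of commutators $[u_t(h),F_t]$ is compact.
\end{lemma}

\begin{proof}
The space $\HH$ is the orthogonal sum, over the sets $S$ that do not contain
$h$, of the finite-dimensional spaces
\[
 \HH_S\oplus\HH_{S\cup\{h\}}
 =\Lambda\ell^2(S)\;\oplus\;\Lambda\ell^2(S)\;\oplus\;
   e_h\wedge\Lambda\ell^2(S).
\]
Each is invariant under $F_t$ and $\tau_h$. The operator $\tau_h$ exchanges the
first two summands on the right and is the identity on the third. It therefore
commutes with the operator that acts as $c(\xi_t(S))$ on all three. The latter
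differs from $F_t$ by an operator of norm $\|\xi_t(S\cup\{h\})-\xi_t(S)\|$.
Since
\[
 [u_t(h),F_t]=\tfrac12(1-e^{i\pi t})\,[\tau_h,F_t],
\]
Lemma~\ref{lem-estimate}(b) shows that the block of the commutator indexed by
$S\neq\emptyset$ has norm at most
\[
 \pi t\,\|\xi_t(S\cup\{h\})-\xi_t(S)\|\le 2\pi\,w(h)/m(S).
\]
This tends to zero by Lemma~\ref{lem-mean}.
\end{proof}

\begin{lemma}
\label{lem-induced}
The representation $\rho_1$ is a direct sum of representations
$\Ind_L^G\varepsilon$, where $L$ is an open subgroup for which the orbit $LP_0$
is bounded, and $\varepsilon\colon L\to\{\pm1\}$ is a continuous character.
\end{lemma}

\begin{proof}
Since $u_1(h)^{\pm1}=\tau_h$, we have
\[
 \rho_1(g)[S,T]=\pm[S',gT],\qquad\text{where}\quad
 S'=gS\mathbin{\triangle}(\supp b_g\setminus gT).
\]
So $\rho_1$ permutes the lines spanned by the basis vectors. It is therefore a
sum, over the orbits, of representations induced from sign characters of the
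stabilizers of these lines. The stabilizer $L$ of the line through $[S,T]$ is
open, and its character is continuous, because the open subgroup that fixes
$P_0$ and each member of $S$ also fixes $[S,T]$. Finally the formula for $S'$
shows that $\supp b_g\subseteq S'\cup gS$. If $g\in L$ then $S'=S$, and so
$\dist(P_0,gP_0)\le|S|$ by \eqref{eq-cocycle}.
\end{proof}


\section{K-Amenability}
\label{sec-K}

Of Kasparov's theory \cite{Kasparov} we shall need only the definitions. A
\emph{cycle} for $KK_G(\C,\C)$ consists of a separable graded Hilbert space, a
continuous, grading-preserving unitary representation of $G$, and a bounded,
odd, self-adjoint operator $F$. One requires that $1-F^2$ be compact, and that
$gFg^{-1}-F$ be compact and norm-continuous in $g$. A \emph{homotopy} is the
same structure on a countably generated Hilbert $C[0,1]$-module. On the module
$C([0,1],\HH)$ the compact operators are precisely the compact families. A
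cycle with $F^2=1$ and $gFg^{-1}=F$ for all $g$ is \emph{degenerate} and
represents $0$. The trivial representation $\C$, in even degree and with $F=0$,
represents $1$.

\begin{definition}[See \cite{JV}]
The group $G$ is \emph{$K$-amenable} if $1\in KK_G(\C,\C)$ is the class of a
cycle whose representation is weakly contained in the regular representation
$\lambda_G$.
\end{definition}

In the language of \cite{BGH}, such a cycle is a two-term equivariant Fredholm
complex, running from the even part of the Hilbert space to the odd part.

\begin{theorem}
\label{thm-homotopy}
The triple $(\HH,\rho_1,F_1)$ is a cycle, and its class in $KK_G(\C,\C)$
is~$1$.
\end{theorem}

\begin{proof}
We claim that $\{\rho_t\}$ and $\{F_t\}$ define a homotopy on $C([0,1],\HH)$.
The family $1-F_t^2$ is a constant projection of rank one. For fixed $g$, the
operator $\rho_t(g)$ is a finite product of the norm-continuous families
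$u_t(h)^{\pm1}$ and $\rho(g)$. By Lemmas~\ref{lem-G-commutator}
and~\ref{lem-flip-commutator} each factor commutes with $F_t$ modulo compact
families, and hence so does $\rho_t(g)$. If $g$ lies in the open subgroup
$G_0$, then $\rho_t(g)=\rho(g)$ for all $t$, and this operator commutes with
every $F_t$ because $C_g=0$. So $G$ acts continuously on the module, and the
family $\{\rho_t(g)F_t\rho_t(g)^{-1}\}$ is a locally constant function of $g$.
This proves the claim.

At $t=0$ we have $\xi_0(S)=|S|^{-1/2}\sum_{h\in S}e_h$, so $F_0$ commutes with
$\rho_0=\rho$. The cycle $(\HH,\rho_0,F_0)$ is thus the direct sum of the
trivial representation on $\HH_\emptyset$ and a degenerate cycle on its
orthogonal complement.
\end{proof}

\begin{theorem}
\label{thm-main}
A second countable, locally compact group that acts properly on a locally
finite $\cat(0)$ cube complex is $K$-amenable.
\end{theorem}

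\begin{proof}
The group $G_0$ is compact, and bounded sets of vertices are finite. So each
subgroup $L$ in Lemma~\ref{lem-induced} is compact, and
$\Ind_L^G\varepsilon\subseteq\Ind_L^G\lambda_L=\lambda_G$. Hence $\rho_1$ is
contained in a multiple of $\lambda_G$, and Theorem~\ref{thm-homotopy}
completes the proof.
\end{proof}


\section{Amenable Stabilizers}
\label{sec-amenable}

Here we drop the assumption that $X$ is locally finite. We shall use
Gerasimov's theorem that a group acting on a $\cat(0)$ cube complex with an
orbit that is bounded in the edge-path metric has a finite orbit of vertices
\cite{Gerasimov}; see also the account in \cite{Cornulier}.

\begin{theorem}
A second countable, locally compact group that acts on an arbitrary $\cat(0)$
cube complex with open, amenable vertex stabilizers is $K$-amenable.
\end{theorem}

\begin{proof}
The orbit $GP_0$ is countable. Let $I$ now be the set of half-spaces that
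separate two of its points. This is a countable $G$-set with open stabilizers,
and \eqref{eq-cocycle} still holds.

To obtain a weight, write $G$ as an increasing union of compact, symmetric
neighborhoods $B_1,B_2,\dots$ of the identity. Each set $B_nh$ is finite, so we
can write $I$ as an increasing union of finite sets $I_1,I_2,\dots$ with
$B_nI_n\subseteq I_{n+1}$. Put $w(h)=\min\{\,n:h\in I_n\,\}$. Then
\eqref{eq-weight} holds. For $g\in B_n$ we have
\[
 w(g^{\pm1}h)\le\max\{w(h),n\}+1\le w(h)+n,
\]
and so $C_g\le n$.

The only other property of the weight that we used was the vanishing of $C_g$
on $G_0$. It gave the norm-continuity in $g$ of
$\{\rho_t(g)F_t\rho_t(g)^{-1}\}$, which it suffices to check at the identity.
For $g\in G_0\cap B_1$, the block of $\rho_t(g)F_t\rho_t(g)^{-1}-F_t$ on
$\HH_S$ is zero if $g$ fixes each member of $S$, and otherwise has norm at most
$2/m(S)$. Given $R$, Lemma~\ref{lem-mean} provides an open subgroup that fixes
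each member of every $S$ with $m(S)\le R$. So the norm is at most $2/R$ for all
$t$ and all $g$ near the identity. Thus Theorem~\ref{thm-homotopy} remains
true.

By Gerasimov's theorem, each $L$ in Lemma~\ref{lem-induced} has an open
subgroup of finite index that fixes a vertex. So $L$ is amenable, and
$\varepsilon$ is weakly contained in $\lambda_L$. Induction preserves weak
containment, so $\rho_1$ is weakly contained in $\lambda_G$. For these two
facts see \cite[Theorems G.3.2 and F.3.5]{BHV}.
\end{proof}


\section{The Julg-Valette Complex}
\label{sec-JV}

In \cite{BGH}, $K$-amenability is deduced from a homotopy theorem for a complex
built on $X$ itself, and that theorem is applied to the Baum--Connes conjecture
in \cite{BGHN}. Although we have had no need of it, we shall now show that it
too follows from Lemma~\ref{lem-estimate}. Assume that $X$ has bounded
geometry, and let $I$ and $w$ be as in Section~\ref{sec-weights}. The action
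need not be proper.

We write $H$ and $K$ for the hyperplanes that bound the open half-spaces $h$
and $k$, and $\bar h$ for the half-space opposite to $h$. We shall use three
standard facts \cite{Sageev,NibloReeves,Chepoi}.
\begin{enumerate}
\item[(i)] The union $N(H)$ of the closed cubes cut by $H$ is a product
$[0,1]\times H$. If $K$ is disjoint from $H$, then $N(H)$ lies in a half-space
of $K$.
\item[(ii)] Pairwise crossing hyperplanes that are adjacent to a vertex cut a
common cube at that vertex. So if $H$ and $K$ cross, then
$N(H)\cap N(K)=[0,1]^2\times(H\cap K)$, compatibly with (i).
\item[(iii)] Any three vertices have a \emph{median}, a vertex that belongs to
every half-space containing two of them.
\end{enumerate}

We follow the description of the complex in \cite[Section 3]{BGHN}. Let $A(C)$
be the line of constant top-degree forms on a cube $C$, and let
$\HH_X=\bigoplus_CA(C)$, graded by dimension and equipped with the natural
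unitary representation $\sigma$ of $G$. Let $x_h\colon N(H)\to[0,1]$ be the
coordinate that equals $1$ on the side of $h$. Define a partial isometry $a_h$
on $\HH_X$ by
\[
 a_h\beta=dx_h\wedge\beta\in A([0,1]\times C)
 \qquad\text{for $\beta\in A(C)$ and $C\subseteq\{x_h=1\}$},
\]
and by zero on all other cubes. Then $a_h^2=0$, and
$p_h=a_ha_h^*+a_h^*a_h$ is the projection onto the cubes of $N(H)$ that meet
$h$. The \emph{normalized Julg-Valette complex} is $\HH_X$ with the
differential
\[
 d'=d\,(1+dd^*+d^*d)^{-1/2},\qquad\text{where}\quad
 d=\sum_{h\not\ni P_0}w(h)\,a_h .
\]
A \emph{homotopy of complexes} will mean a homotopy as in Section~\ref{sec-K}
on a module graded by the degrees $0,\dots,\dim X$, in which $G$ preserves
degrees and the operator is a differential of degree one plus its adjoint. This
is also a homotopy in the sense of \cite[Section 9]{BGH}, with the adjoint
serving as chain homotopy.

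\begin{theorem}[Compare {\cite[Theorem 9.14]{BGH}}]
\label{thm-JV}
The normalized Julg-Valette complex is homotopic to the complex that consists
of the trivial representation $\C$ in degree zero.
\end{theorem}

The proof will follow four lemmas.

\begin{lemma}
\label{lem-anticommute}
If $H\ne K$ and $H\not\subseteq k$, then $a_k$ anticommutes with $a_h$ and with
$a_h^*$.
\end{lemma}

\begin{proof}
If $H$ and $K$ are disjoint, then $N(H)$ does not meet $k$, by (i). So
$p_hp_k=0$ and all the products in question vanish. If $H$ and $K$ cross, then
by (ii) the cubes of $N(H)\cap N(K)$ span a subspace that reduces both $a_h$
and $a_k$. On its complement $p_hp_k=0$ once again. The subspace itself is a
graded tensor product, on which $a_h$ and $a_k$ are odd operators acting in
different factors.
\end{proof}

Let $P$ be a vertex and let $S$ be a set of half-spaces that do not contain
$P$. Denote by $\HH_{P,S}$ the subspace on which $p_h=1$ for $h\in S$, and
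$p_h=0$ for all other $h\not\ni P$.

\begin{lemma}
\label{lem-blocks}
The space $\HH_X$ is the orthogonal sum of the $\HH_{P,S}$ with $S$ finite.
These are finite-dimensional, they reduce every $a_h$ with $h\not\ni P$, and
$\HH_{P,\emptyset}=A(P)$. On $\HH_{P,S}$ the relations
\[
 a_ha_k+a_ka_h=0,\qquad a_ha_k^*+a_k^*a_h=\delta_{h,k}
\]
hold for all $h,k\in S$.
\end{lemma}

\begin{proof}
If $H\subseteq k$ and $K\subseteq h$, then $h\cup k=X$. So
Lemma~\ref{lem-anticommute} applies, in one order or the other, to any two
distinct half-spaces that do not contain $P$. This gives the relations, and
shows that $a_h$ commutes with $p_k$ whenever $h,k\not\ni P$.

Each line $A(C)$ lies in exactly one space $\HH_{P,S}$; write $S=S(C)$. If $Q$
is the vertex of $C$ furthest from $P$, then $A(C)$ is obtained from $A(Q)$ by
applying operators $a_h$ with $h\not\ni P$, and so $S(C)=S(Q)$. This set is
finite because its members separate $Q$ from $P$. Since $S(P)=\emptyset$ and
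$X$ is locally finite, it remains to show that $S(Q)$ determines $Q$.

Suppose that $S(Q)=S(Q')$, and let $M$ be the median of $P$, $Q$ and $Q'$. It
belongs to every member of $S(Q)$. If $M\ne Q$, then the first edge of a
geodesic from $Q$ to $M$ leaves a half-space $h$ that contains $Q$ but not $M$,
and hence not $P$. But then $h\in S(Q)$, a contradiction. So $Q=M$, and
likewise $Q'=M$.
\end{proof}

We may now repeat \eqref{eq-F}. Put $c(\xi)=\sum_h\xi(h)(a_h+a_h^*)$, so that
$c(\xi)^2=\|\xi\|^2$ on $\HH_{P,S}$ for real $\xi$ supported in $S$. Let
$F_{P,t}$ be the operator that acts on each $\HH_{P,S}$ as $c(\xi_t(S))$. It is
a differential plus its adjoint, and $1-F_{P,t}^2$ is the projection onto
$A(P)$.

The flips are replaced by the rotations of \cite{GH,BGH}, which we write as
\[
 r_t(h)=\exp\Bigl(\frac{\pi t}2
   \bigl(a_{\bar h}^*a_h-a_h^*a_{\bar h}\bigr)\Bigr).
\]
Since $dx_{\bar h}=-dx_h$, the unitary $r_1(h)$ translates forms from
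$\{x_h=0\}$ to $\{x_h=1\}$, translates them back with a minus sign, and is the
identity on all other cubes. So
\begin{equation}
\label{eq-conjugate}
 r_1(h)\,a_h\,r_1(h)^{-1}=a_{\bar h}.
\end{equation}
If an edge from $P$ to $Q$ enters the half-space $h$, put $W_t(Q,P)=r_t(h)$. We
have $r_t(\bar h)=r_t(h)^{-1}$, and by Lemma~\ref{lem-anticommute} the
rotations for crossing hyperplanes commute. As $X$ is simply connected,
multiplying along edge-paths defines $W_t(Q,P)$ unambiguously for all $P$ and
$Q$. Since $\sigma(g)W_t(Q,P)\sigma(g)^{-1}=W_t(gQ,gP)$, the formula
\[
 \sigma_t(g)=W_t(P_0,gP_0)\,\sigma(g)
\]
defines degree-preserving unitary representations, with $\sigma_0=\sigma$.

\begin{lemma}
\label{lem-rotation}
For every $h$ the family $[r_t(h),F_{P_0,1}]$ is compact.
\end{lemma}

\begin{proof}
Take an edge from $P$ to $Q$ that enters $h$, and let $I'$ be the set of
half-spaces that contain neither $P$ nor $Q$. No $k\in I'$ contains the
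midpoint of the edge, so by Lemma~\ref{lem-anticommute}
\begin{equation}
\label{eq-commute}
 r_t(h)\,a_k\,r_t(h)^{-1}=a_k\qquad(k\in I').
\end{equation}
The joint eigenspaces of the projections $p_k$ with $k\in I'$ are
\[
 \HH_{P,S}\oplus\HH_{P,S\cup\{h\}}=\HH_{Q,S}\oplus\HH_{Q,S\cup\{\bar h\}}
 \qquad(S\subseteq I'\ \text{finite}).
\]
Let $F'$ act on each of them as $c(\xi_1(S))$. By \eqref{eq-commute} it
commutes with $r_t(h)$. By Lemmas~\ref{lem-estimate}(b) and~\ref{lem-mean} it
differs from both $F_{P,1}$ and $F_{Q,1}$ by compact operators. As this holds
for every edge, $F_{P,1}$ is independent of $P$ modulo compact operators. So
$F_{P_0,1}-F'$ is compact, and the lemma follows.
\end{proof}

\begin{lemma}
\label{lem-end}
For every $g\in G$ the operator $\sigma_1(g)$ is the identity on $A(P_0)$, and
the family $\sigma_1(g)F_{P_0,t}\,\sigma_1(g)^{-1}-F_{P_0,t}$ is compact and
vanishes at $t=0$.
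\end{lemma}

\begin{proof}
Write $a_H^P$ for $a_h$, where $h$ is the half-space of $H$ that does not
contain $P$. By \eqref{eq-conjugate} and \eqref{eq-commute}, the operator
$W_1(Q,P)$ conjugates $a_H^P$ to $a_H^Q$ for every $H$. It also takes
$1\in A(P)$ to $1\in A(Q)$. So $\sigma_1(g)$ is the identity on $A(P_0)$ and
conjugates $a_H^{P_0}$ to $a_{gH}^{P_0}$.

Identify the half-spaces that do not contain $P_0$ with their hyperplanes. Then
the family in the statement acts on $\HH_{P_0,S}$ as
$c\bigl(g\,\xi_t(g^{-1}S)-\xi_t(S)\bigr)$, which is zero at $t=0$. Since $w(h)$
depends only on $H$, Lemmas~\ref{lem-estimate}(a) and~\ref{lem-mean} apply with
the $G$-set of hyperplanes in place of $I$, and they give compactness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-JV}]
Each $\sigma_t(g)$ is the product of $\sigma_1(g)$ with finitely many operators
$r_t(h)$ and $r_1(h)$. So by Lemmas~\ref{lem-rotation} and~\ref{lem-end}, both
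$(\sigma_t,F_{P_0,1})$ and $(\sigma_1,F_{P_0,t})$ are homotopies of complexes.
The continuity conditions hold as before, since on $G_0$ every $\sigma_t$
equals $\sigma$ and commutes with all the operators. Together the two
homotopies join $(\sigma,F_{P_0,1})$ to $(\sigma_1,F_{P_0,0})$.

On $\HH_{P_0,S}$, for $S\ne\emptyset$, the operator $d'+d'^*$ is $F_{P_0,1}$
multiplied by the scalar $(1+\|v_1(S)\|^{-2})^{-1/2}$. This tends to $1$
because $\|v_1(S)\|\ge m(S)$. So the straight line from $d'+d'^*$ to
$F_{P_0,1}$ is a homotopy of complexes.

Finally, $(\sigma_1,F_{P_0,0})$ is the direct sum of the trivial representation
$A(P_0)$ and a degenerate complex $\mathfrak{E}$. The module
$C_0((0,1],\mathfrak{E})$ is a homotopy from the zero complex to
$\mathfrak{E}$.
\end{proof}

\begin{remark}
In \cite{BGH} the homotopy ends at the Pytlik-Szwarc complex. By its definition
that complex is exactly equivariant, and is the direct sum of $\C$ and the
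Koszul complexes of the vectors $(1,\dots,1)$ indexed by nonempty sets of
pairwise crossing hyperplanes. Rescaling these vectors to unit length makes the
second summand degenerate. So the Pytlik-Szwarc complex is homotopic to $\C$ as
well, and Theorem~\ref{thm-JV} gives the statement in the form in which it
appears there.
\end{remark}


\begin{thebibliography}{BGHN21}

\bibitem[BHV08]{BHV}
B.~Bekka, P.~de la Harpe and A.~Valette,
\emph{Kazhdan's Property (T)}, Cambridge University Press, 2008.

\bibitem[BGH19]{BGH}
J.~Brodzki, E.~Guentner and N.~Higson,
A differential complex for CAT(0) cubical spaces,
\emph{Adv. Math.} 347 (2019), 1054--1111; arXiv:1610.05069.

\bibitem[BGHN21]{BGHN}
J.~Brodzki, E.~Guentner, N.~Higson and S.~Nishikawa,
On the Baum--Connes conjecture for groups acting on CAT(0)-cubical spaces,
\emph{Int. Math. Res. Not.} (2021), no.~5, 3698--3728; arXiv:1908.10485.

\bibitem[BO08]{BO}
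N.~P.~Brown and N.~Ozawa,
\emph{$C^*$-Algebras and Finite-Dimensional Approximations},
American Mathematical Society, 2008.

\bibitem[Che00]{Chepoi}
V.~Chepoi, Graphs of some CAT(0) complexes,
\emph{Adv. in Appl. Math.} 24 (2000), 125--179.

\bibitem[Cor13]{Cornulier}
Y.~Cornulier, Group actions with commensurated subsets, wallings and cubings,
arXiv:1302.5982.

\bibitem[Cun83]{Cuntz}
J.~Cuntz, $K$-theoretic amenability for discrete groups,
\emph{J. Reine Angew. Math.} 344 (1983), 180--195.

\bibitem[Ger98]{Gerasimov}
V.~Gerasimov, Fixed-point-free actions on cubings,
\emph{Siberian Adv. Math.} 8 (1998), no.~3, 36--58.

\bibitem[GH10]{GH}
E.~Guentner and N.~Higson, Weak amenability of CAT(0)-cubical groups,
\emph{Geom. Dedicata} 148 (2010), 137--156.

\bibitem[HK01]{HK}
N.~Higson and G.~Kasparov,
$E$-theory and $KK$-theory for groups which act properly and isometrically on
Hilbert space, \emph{Invent. Math.} 144 (2001), 23--74.

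\bibitem[Jul13]{Julg}
P.~Julg, A new look at the Julg-Valette homotopy for groups acting on trees,
arXiv:1310.6941.

\bibitem[JV84]{JV}
P.~Julg and A.~Valette,
$K$-theoretic amenability for $SL_2(\mathbb{Q}_p)$, and the action on the
associated tree, \emph{J. Funct. Anal.} 58 (1984), 194--215.

\bibitem[Kas88]{Kasparov}
G.~Kasparov, Equivariant $KK$-theory and the Novikov conjecture,
\emph{Invent. Math.} 91 (1988), 147--201.

\bibitem[NRe98]{NibloReeves}
G.~A.~Niblo and L.~D.~Reeves,
The geometry of cube complexes and the complexity of their fundamental groups,
\emph{Topology} 37 (1998), 621--633.

\bibitem[NRo98]{NibloRoller}
G.~A.~Niblo and M.~A.~Roller,
Groups acting on cubes and Kazhdan's property (T),
\emph{Proc. Amer. Math. Soc.} 126 (1998), 693--699.

\bibitem[Pim87]{Pimsner}
M.~Pimsner, Cocycles on trees,
\emph{J. Operator Theory} 17 (1987), 121--128.

\bibitem[Sag95]{Sageev}
M.~Sageev, Ends of group pairs and non-positively curved cube complexes,
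\emph{Proc. London Math. Soc.} 71 (1995), 585--617.

\bibitem[Val90]{Valette}
A.~Valette, Cocycles d'arbres et repr\'esentations uniform\'ement born\'ees,
\emph{C. R. Acad. Sci. Paris S\'er. I Math.} 310 (1990), 703--708.

\end{thebibliography}

\end{document}
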